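\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{Dido's problem for two bubbles outside a convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the isoperimetric problem with two volume constraints outside a convex set of $\RR^3$, in the sense that we find the sharp lower bound valid for all convex sets and all its equality cases. Two regions of prescribed volumes may lean on the convex set at no cost, while their common border and their two exterior borders carry three different weights. We show that the weighted area is never less than that of half a standard double bubble resting on a plane. Equality holds only for this configuration, placed on a flat face of the convex set. The result is a common extension of the three-dimensional Choe--Ghomi--Ritor\'e inequality and of the double bubble theorem in $\RR^3$. No symmetry or regularity of the convex set is assumed. The proof relies on a Li--Yau type inequality outside convex sets, applied at a point where the three phases meet.
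\end{abstract}

\section{Introduction and main result}

Queen Dido's problem asks for the least boundary needed to enclose a given volume along a coast that comes for free. For a flat coast the answer is a half ball. Choe, Ghomi and Ritor\'e \cite{CGR} proved that no convex coast does better, and Fusco and Morini \cite{FM} described the equality cases for nonsmooth convex sets. Another proof was found by Liu, Wang and Weng \cite{LWW}. The inequality has since been extended to capillary energies by Fusco, Julin, Morini and Pratelli \cite{FJMP}, and to anisotropic ones in \cite{Aniso}. All these results concern a single region.

For two regions, the known sharp results require a very symmetric setting. Following the study of piecewise constant densities by Ca\~nete, Miranda and Vittone \cite{CMV}, Cavallina, Henrot and Sakaguchi \cite{CHS} solved a double Dido problem in which the two regions lie on opposite sides of a given hyperplane. Their minimizers are pairs of spherical domes related by a Snell law. When the border between the regions is free as well, one arrives at the double bubble problem. It was solved in $\RR^3$ by Hutchings, Morgan, Ritor\'e and Ros \cite{HMRR}, in $\RR^N$ by Reichardt \cite{Re}, and for three different weights by Lawlor \cite{La}. For more bubbles, and for the other space forms, see \cite{MN,Wa,Sull}.

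The aim of this paper is to treat a free border and an arbitrary convex coast together. The usual tools are lost in this setting. A convex set has in general no symmetry, so minimizers cannot be reduced to surfaces of revolution. Its curvature also enters the second variation with a stabilizing sign, which works against instability arguments. To our knowledge, the sharp inequality was not known even for equal weights and equal volumes.

We now describe the problem. Let $C\subsetneq\RR^3$ be a closed convex set with nonempty interior and put $M=\RR^3\setminus C$. By a \emph{partition} we mean a triple $\Om=(\Om_0,\Om_1,\Om_2)$ of disjoint measurable sets, called phases, whose union is $M$ and such that
\[
V_i=|\Om_i|\in(0,\infty),\qquad P(\Om_i,M)<\infty\qquad (i=1,2).
\]
Here $P(\cdot,M)$ is the relative perimeter. Sets that differ by a null set are identified, and the phases need not be connected. We write $V=V(\Om)=(V_1,V_2)$ and $\Ga_{ij}=\pa^*\Om_i\cap\pa^*\Om_j\cap M$. Given weights $w_{ij}=w_{ji}>0$ that satisfy the strict triangle inequalities, the energy of $\Om$ is
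\[
\cF(\Om)=w_{01}\cH^2(\Ga_{01})+w_{02}\cH^2(\Ga_{02})+w_{12}\cH^2(\Ga_{12}).
\]
Such weights are exactly those of the form $w_{ij}=a_i+a_j$ with $a=(a_0,a_1,a_2)\in(0,\infty)^3$. Since $P(\Om_i,M)=\cH^2(\Ga_{ij})+\cH^2(\Ga_{ik})$ for $\{i,j,k\}=\{0,1,2\}$ (see \cite[Chapter 29]{Ma}), we have
\begin{equation}\label{energy}
\cF(\Om)=\cF_a(\Om)=\sum_{i=0}^2a_iP(\Om_i,M).
\end{equation}
Throughout, we put $s=a_0+a_1+a_2=\frac12(w_{01}+w_{02}+w_{12})$.

A \emph{standard double bubble} consists of three spherical caps (one of which may be a flat disk) that share their boundary circle and whose unit conormals, multiplied by the weights, add up to zero. A plane through its axis cuts it into two \emph{standard half bubbles}. For given $a$ and $V$ there is exactly one standard half bubble up to isometries (Lemma \ref{model}). We denote by $J(a,V)$ its energy, in which the flat base is not counted.

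\begin{theorem}\label{main}
For every $C$, every $a\in(0,\infty)^3$ and every partition $\Om$ of $M$,
\begin{equation}\label{mainineq}
\cF_a(\Om)\ge J(a,V(\Om)).
\end{equation}
Equality holds if and only if $(\Om_1,\Om_2)$ is a standard half bubble whose base is contained in a flat face of $C$.
\end{theorem}

For instance, if all the weights equal $1$ and $V_1=V_2$, then \eqref{mainineq} reads $\cF(\Om)^3\ge\frac{243}{2}\pi V_1^2$. As $V_2\to0$, it reduces to the inequality of \cite{CGR} in $\RR^3$. If we bisect two volumes of $\RR^3$ by a plane and apply \eqref{mainineq} on both sides, we recover the minimality of standard double bubbles in $\RR^3$ for all weights \cite{HMRR,La}, which is not used in the proof.

We do use the one-phase inequality \cite{CGR}, in the form given by \cite[Theorem 1.1]{FJMP} with contact angle $\pi/2$:
\begin{equation}\label{cgr}
P(E,M)\ge c_*|E|^{2/3},\qquad c_*=(18\pi)^{1/3},
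\end{equation}
for every set $E\subset M$ of finite perimeter and finite volume. Intersecting with large balls shows that finiteness of $P(E,M)$ and $|E|$ is enough.

The proof of Theorem \ref{main} starts from Lawlor's idea of unification \cite{La}: we minimize the ratio $\cF/J$ over the volumes and the weights as well as over the sets. If the infimum $\tau$ is less than $1$, the areas and the mean curvatures of an almost optimal partition are close to $\tau$ times the standard ones. Lawlor reaches a contradiction through the Gauss map of a surface of revolution. We use instead the weighted integral of the squared mean curvature, which equals $2\pi s$ for every standard half bubble and hence is close to $2\pi s\tau^3$ for our partition. On the other hand, we show that it is at least $2\pi s$ as soon as the three phases meet at some point of $M$.

This last bound is an inequality of Li--Yau type \cite{LY}, which we prove by Simon's monotonicity method \cite{Si2}. Reflected poles are a familiar device for free boundary surfaces \cite{GJ,Vo}. The new ingredient is a radial continuation of the reflected vector field, which makes it admissible for every convex set. Related curvature bounds underlie the one-phase results of Kleiner \cite{Kl} and of Choe and Ritor\'e \cite{CR}, and the Willmore energy $6\pi$ of the double bubble appears in \cite{RS}. The argument is specific to dimension three. We do not treat other dimensions, more than two bubbles, or a wetting cost on $C$.

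The paper is arranged as follows. In section \ref{secmodel} we characterize the standard half bubbles. In section \ref{secgeom} we study almost minimizers of $\cF-\tau J$ and their triple points. Section \ref{secLY} contains the Li--Yau type inequality, and in section \ref{secproof} we prove Theorem \ref{main}.

\section{Characterization of the standard half bubbles}\label{secmodel}

Take a spherical cap with base radius $r\ge0$ and signed height $z\in\RR$, and cut it by a plane through its axis. Each half has area $\frac\pi2(r^2+z^2)$ and signed volume $v=\frac\pi{12}z(3r^2+z^2)$. For fixed $r$ the map $z\mapsto v$ is an increasing bijection of $\RR$. The area is therefore a continuous function $\alpha(r,v)$ on $[0,\infty)\times\RR$. It tends to infinity with $r+|v|$, it is smooth for $r>0$, and $\alpha(0,v)=c_*|v|^{2/3}$.

For $r>0$ we define $\theta\in(-\pi,\pi)$ by $z=r\tan(\theta/2)$. This is the angle between the cap and the disk spanning its boundary, and $\kappa=r^{-1}\sin\theta$ is the curvature of the cap. Direct computation gives
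\begin{equation}\label{cap}
\pa_v\alpha=2\kappa,\qquad \pa_r\alpha=\pi r\cos\theta,\qquad \kappa^2\alpha=\pi(1-\cos\theta),\qquad v=\frac{\pi r^3}{8}\int_0^\theta f(t)\,dt,
\end{equation}
where $f(t)=\cos^{-4}(t/2)$.

Three half caps with a common boundary semicircle enclose the volumes $V_1,V_2$ when their signed volumes are
\[
v_{01}=v+V_1,\qquad v_{12}=v,\qquad v_{02}=v-V_2
\]
for some $v\in\RR$. The energy of this configuration is
\[
\cE(r,v)=\sum_{i<j}w_{ij}\,\alpha(r,v_{ij}).
\]
We write $\theta_{ij},\kappa_{ij},\alpha_{ij}$ for the angles, curvatures and areas of the three half caps. The configuration is a standard half bubble precisely when $r>0$ and
\begin{equation}\label{balance}
\sum_{i<j}w_{ij}\cos\theta_{ij}=0,\qquad \sum_{i<j}w_{ij}\sin\theta_{ij}=0.
\end{equation}
The first of these relations plays the role of the Snell law of \cite{CHS}. The second appears because the border is free.

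\begin{lemma}\label{model}
For all $(a,V)\in(0,\infty)^5$ there is exactly one standard half bubble, and it is the only minimizer of $\cE$. In particular,
\begin{equation}\label{strict}
J(a,V)<\cE(0,v)\qquad\text{for all }v\in\RR.
\end{equation}
The function $J$ is of class $C^1$. With $\lambda_0=0$ and $\lambda_i=\pa J/\pa V_i$ for $i=1,2$, the standard half bubble satisfies
\begin{equation}\label{derivatives}
\frac{\pa J}{\pa a_i}=\alpha_{ij}+\alpha_{ik},\qquad |\lambda_i-\lambda_j|=2w_{ij}|\kappa_{ij}|,
\end{equation}
\begin{equation}\label{willmore}
\sum_{i<j}w_{ij}\kappa_{ij}^2\alpha_{ij}=2\pi s.
\end{equation}
\end{lemma}

\begin{proof}
The function $\cE$ attains its minimum. Fix $v$ and let $r\to0$. Then $\cos\theta_{ij}\to-1$ unless $v_{ij}=0$, and at most one $v_{ij}$ vanishes. By the strict triangle inequalities, $\pa_r\cE=\pi r\sum w_{ij}\cos\theta_{ij}<0$ for small $r>0$. Hence every minimizer has $r>0$, and by \eqref{cap} it satisfies \eqref{balance}.

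We show that \eqref{balance} has only one solution. We have $\pi>\theta_{01}>\theta_{12}>\theta_{02}>-\pi$. The three distinct unit vectors $(\cos\theta_{ij},\sin\theta_{ij})$ have a vanishing positive combination, so the gaps between consecutive ones are less than $\pi$. By the law of cosines, the weights determine $\beta_1=\theta_{01}-\theta_{12}$ and $\beta_2=\theta_{12}-\theta_{02}$. With $\theta=\theta_{12}$, formula \eqref{cap} gives
\[
\frac{V_1}{V_2}=\int_0^{\beta_1}\frac{f(\theta+t)}{f(\theta)}\,dt\ \bigg/\int_0^{\beta_2}\frac{f(\theta-t)}{f(\theta)}\,dt .
\]
Since $\log f$ is strictly convex, the numerator is strictly increasing in $\theta$ and the denominator is strictly decreasing. So $V_1/V_2$ determines $\theta$, and then $V_1$ determines $r$.

The minimizer is unique and stays bounded when $(a,V)$ ranges in a compact set. It therefore depends continuously on $(a,V)$. It follows that $J=\min\cE$ is $C^1$, and that its partial derivatives are those of $\cE$ at the minimizer. This gives the first formula in \eqref{derivatives}, together with $\lambda_1=2w_{01}\kappa_{01}$ and $\lambda_2=-2w_{02}\kappa_{02}$. By \eqref{balance}, $\lambda_2-\lambda_1=2w_{12}\kappa_{12}$. Finally, the left side of \eqref{willmore} equals $\pi\sum w_{ij}(1-\cos\theta_{ij})=2\pi s$.
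\end{proof}

The next lemma shows that \eqref{mainineq} almost holds when the parameters degenerate.

\begin{lemma}\label{compact}
For every $\tau'<1$ there is $\eta>0$, independent of $C$, such that $\cF_a(\Om)\le\tau'J(a,V)$ implies
\[
\frac{\min V_i}{\max V_i}\ge\eta^{3/2},\qquad \frac{\min a_i}{\max a_i}\ge\eta^2 .
\]
\end{lemma}

\begin{proof}
We may assume $V_2\le V_1$. Put $L_0=c_*(V_1+V_2)^{2/3}$, $L_i=c_*V_i^{2/3}$ for $i=1,2$, and $L=\sum a_iL_i$. Then $L_2\le L_1\le L_0\le L_1+L_2$. Since $P(\Om_0,M)=P(\Om_1\cup\Om_2,M)$, formulas \eqref{energy} and \eqref{cgr} give $\cF_a(\Om)\ge L$. Moreover,
\begin{align*}
\cE(0,0)&=L+a_0(L_1+L_2-L_0)\le L+a_0L_2,\\
\cE(0,V_2)&=L+a_1(L_0+L_2-L_1)\le L+2a_1L_2,\\
\cE(0,-V_1)&=L+a_2(L_0+L_1-L_2)\le L+2a_2L_1.
\end{align*}
By \eqref{strict}, $J-L$ is at most $2\min(a_0,a_1)L_2$ and at most $2(\min a_i)L_1$. Also $L\ge\max(a_0,a_1)L_1$ and $L\ge(\max a_i)L_2$. Therefore
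\[
\frac1{\tau'}-1\le\frac JL-1\le2\min\left\{\frac{L_2}{L_1},\ \frac{\min a_i}{\max a_i}\cdot\frac{L_1}{L_2}\right\},
\]
and the claim follows with $2\eta=1/\tau'-1$.
\end{proof}

\section{Geometrical properties of almost minimizers}\label{secgeom}

When $C$ is unbounded, minimizers need not exist. We therefore work with the almost minimizers given by Ekeland's principle. For $\tau\in[0,1]$ put
\[
\cG(a,\Om)=\cF_a(\Om)-\tau J(a,V(\Om)),
\]
and introduce the distance
\[
D\big((a,\Om),(a',\Om')\big)=\max_i|a_i-a_i'|+|\Om_1\triangle\Om_1'|+|\Om_2\triangle\Om_2'|.
\]

\begin{definition}
Let $\delta\ge0$. A pair $(a,\Om)$ is a \emph{$(\tau,\delta)$-minimizer} if
\[
\cG(a,\Om)\le\cG(a',\Om')+\delta\,D\big((a,\Om),(a',\Om')\big)
\]
for all pairs $(a',\Om')$ in some neighbourhood of $(a,\Om)$.
\end{definition}

In this section $(a,\Om)$ is a fixed $(\tau,\delta)$-minimizer. The numbers $\alpha_{ij},\kappa_{ij},\lambda_i$ refer to the standard half bubble with the same $a$ and $V$. We set $\Ga=\bigcup\Ga_{ij}$ and denote by $n$ a unit normal to $\Ga$, by $\dv_\Ga$ the tangential divergence, and by $\cX_E$ the indicator function of a set $E$. Let $\mu$ be the measure $w_{ij}\cH^2$ on each $\Ga_{ij}$, so that $\mu=\sum a_i|D\cX_{\Om_i}|$ in $M$.

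\subsection{First variation}

We call a vector field $X:\RR^3\to\RR^3$ \emph{admissible} if it is bounded and Lipschitz and there is $t_0>0$ such that $x-tX(x)\in C$ for all $x\in C$ and $t\in[0,t_0]$.

\begin{lemma}\label{first}
We have
\begin{equation}\label{areas}
|\cH^2(\Ga_{ij})-\tau\alpha_{ij}|\le2\delta.
\end{equation}
Moreover, define $h=\tau|\kappa_{ij}|+\delta/w_{ij}$ on $\Ga_{ij}$. Then every admissible $X$ satisfies
\begin{equation}\label{firstvar}
\int\dv_\Ga X\,d\mu\le2\int h\,|X\cdot n|\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Varying $a_i$ and using \eqref{derivatives}, we get $|P(\Om_i,M)-\tau(\alpha_{ij}+\alpha_{ik})|\le\delta$. Since $2\cH^2(\Ga_{ij})=P(\Om_i,M)+P(\Om_j,M)-P(\Om_k,M)$, this gives \eqref{areas}.

For small $t>0$ the map $\varphi_t(x)=x-tX(x)$ is a bi-Lipschitz homeomorphism of $\RR^3$ with $\varphi_t(C)\subset C$, that is, $\varphi_t^{-1}(M)\subset M$. Hence the sets $\Om_i^t=\varphi_t(\Om_i)\cap M$ form a partition of $M$. Bi-Lipschitz maps preserve essential boundaries, so the boundary of $\Om_i^t$ in $M$ is contained in $\varphi_t(\pa^*\Om_i\cap M)$ up to an $\cH^2$-null set. The area formula gives
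\begin{equation}\label{Ft}
\cF_a(\Om^t)\le\cF_a(\Om)-t\int\dv_\Ga X\,d\mu+O(t^2).
\end{equation}

We claim that for $i=1,2$, with $n_i$ the outer normal of $\Om_i$,
\begin{equation}\label{Vt}
\begin{aligned}
|\Om_i^t|&=V_i-t\int_{\pa^*\Om_i\cap M}X\cdot n_i\,d\cH^2+o(t),\\
|\Om_i^t\triangle\Om_i|&\le t\int_{\pa^*\Om_i\cap M}|X\cdot n_i|\,d\cH^2+o(t).
\end{aligned}
\end{equation}
For $x\in M$ and $0\le\sigma\le t$, the points $y_\sigma=\varphi_\sigma^{-1}(x)$ form a Lipschitz path in $M$ with velocity $X(y_\sigma)+O(t)$. The Jacobian of $\varphi_\sigma$ is $1+O(t)$. The set $M\setminus\varphi_\sigma^{-1}(M)$ is contained in $N_t=\{y\in M:\dist(y,C)\le t\|X\|_\infty\}$. Let $u\in W^{1,1}(M)$ be smooth. Integrating $\nabla u$ along these paths and changing variables, we find
\begin{align*}
\left|\int_M(u\circ\varphi_t^{-1}-u)\,dx-t\int_MX\cdot Du\right|&\le ct^2|Du|(M)+ct\,|Du|(N_t),\\
\int_M|u\circ\varphi_t^{-1}-u|\,dx&\le t\int_M|X\cdot Du|+ct^2|Du|(M),
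\end{align*}
where $c$ depends only on $X$. The set $N_t$ is closed in $M$. Hence both estimates extend to $u\in BV(M)$ by strict approximation and Reshetnyak's continuity theorem \cite[Theorems 3.9 and 2.39]{AFP}. Taking $u=\cX_{\Om_i}$ and noting that $|Du|(N_t)\to0$ proves \eqref{Vt}.

We now test the minimality with $(a,\Om^t)$, divide by $t$ and let $t\to0$. By \eqref{Ft} and \eqref{Vt},
\[
\int\dv_\Ga X\,d\mu\le\sum_{i<j}\big(\tau|\lambda_i-\lambda_j|+2\delta\big)\int_{\Ga_{ij}}|X\cdot n|\,d\cH^2 .
\]
In view of \eqref{derivatives}, this is \eqref{firstvar}.
\end{proof}

Smooth fields with compact support in $M$ are admissible with both signs. So $\mu$ is a rectifiable varifold with bounded mean curvature in $M$. By the monotonicity formula \cite[\S17]{Si1}, the density
\[
\Theta(p)=\lim_{\rho\to0}\frac{\mu(B_\rho(p))}{\pi\rho^2}
\]
exists and is finite at every $p\in M$.

\subsection{Triple points}

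Since $J$ is locally Lipschitz, there is $\Lambda\ge0$ such that
\begin{equation}\label{Lambda}
\cF_a(\Om)\le\cF_a(\Om')+\Lambda\big(|\Om_1\triangle\Om_1'|+|\Om_2\triangle\Om_2'|\big)
\end{equation}
whenever the quantity in parentheses is small enough. Let $K_i$ be the closed set of points $x\in\RR^3$ such that $|\Om_i\cap B_r(x)|>0$ for all $r>0$. A \emph{triple point} is a point of $K_0\cap K_1\cap K_2\cap M$. The following estimate is a form of the infiltration lemma of White \cite{Wh} and Leonardi \cite{Le}.

\begin{lemma}\label{density}
There are $c_0,r_0>0$, with $c_0$ depending only on $a$, such that $|\Om_k\cap B_r(x)|\ge c_0r^3$ for $k=0,1,2$, $x\in K_k$ and $r\le r_0$. In particular, $\Om_1$ and $\Om_2$ are bounded.
\end{lemma}

\begin{proof}
Let $m(r)=|\Om_k\cap B_r(x)|$, and let $A_{ik},A_{jk}$ be the areas of $\Ga_{ik},\Ga_{jk}$ inside $B_r(x)$. If we give $\Om_k\cap B_r(x)$ to the phase $i$, the energy inside the ball changes by
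\[
-(a_i+a_k)A_{ik}+(a_i-a_k)A_{jk}.
\]
The same holds with $i$ and $j$ exchanged. The average of these two changes, with weights $a_j/(a_i+a_j)$ and $a_i/(a_i+a_j)$ respectively, is $-a_k(A_{ik}+A_{jk})$. So one of the two transfers saves at least $a_kP(\Om_k,B_r(x)\cap M)$. For almost every $r$, the new interface on $\pa B_r(x)$ costs at most $s\,m'(r)$. Thus \eqref{Lambda} gives, for small $r$,
\[
a_kP(\Om_k,B_r(x)\cap M)\le s\,m'+2\Lambda m .
\]
By \eqref{cgr} we also have $c_*m^{2/3}\le P(\Om_k,B_r(x)\cap M)+m'$. Hence $a_kc_*m^{2/3}\le2s\,m'+2\Lambda m$. For $r\le r_0$, with $r_0$ independent of $x$, the last term is at most half of the left side. Since $m>0$, we get $(m^{1/3})'\ge a_kc_*/(12s)$, and the estimate follows by integration. As $\Om_1$ and $\Om_2$ have finite volume, $K_1$ and $K_2$ must be bounded.
\end{proof}

\begin{lemma}\label{notriple}
If there is no triple point, then $\cF_a(\Om)>J(a,V)$.
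\end{lemma}

\begin{proof}
Choose $R$ so large that $\Om_1\cup\Om_2\subset B_{R-1}$ and $B_R$ meets the interior of $C$. The set $M'=\RR^3\setminus(C\cap\overline{B_R})$ is the complement of a convex body, so it is connected and simply connected.

Let $\omega$ be the restriction of the vector measure $D\cX_{\Om_2}$ to $\Ga_{12}$. Every point of $M'$ has a neighbourhood of one of two kinds. Either it lies in $M$ and $\Om_0$ is null in it, and then $\omega=D\cX_{\Om_2}$ there. Or one of $\Om_1,\Om_2$ is null in it, and then $\omega=0$ there. So $\omega$ is locally the gradient of an integer-valued function. Since $M'$ is simply connected, $\omega=Dg_{12}$ for an integer-valued $g_{12}\in BV_{\rm loc}(M')$, which we may take to vanish outside $\overline{B_R}$. Put
\[
g_{01}=g_{12}+\cX_{\Om_1},\qquad g_{02}=g_{12}-\cX_{\Om_2}.
\]
Then $Dg_{01}$ is the restriction of $D\cX_{\Om_1}$ to $\Ga_{01}$, and $-Dg_{02}$ is the restriction of $D\cX_{\Om_2}$ to $\Ga_{02}$. Hence $|Dg_{ij}|(M)=\cH^2(\Ga_{ij})$ for all three pairs.

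We apply \eqref{cgr} to the bounded sets $M\cap\{g_{ij}\ge l\}$ and $M\cap\{g_{ij}\le-l\}$, for $l=1,2,\dots$. The coarea formula and the subadditivity of $t\mapsto t^{2/3}$ give
\[
\cH^2(\Ga_{ij})\ge c_*\left(\int_M|g_{ij}|\,dx\right)^{2/3}.
\]
If $v=\int_Mg_{12}\,dx$, the integrals of $g_{01}$ and $g_{02}$ are $v+V_1$ and $v-V_2$. Therefore $\cF_a(\Om)\ge\cE(0,v)$, and we conclude by \eqref{strict}.
\end{proof}

A \emph{blow-up} of $\Om$ at $p\in M$ is an $L^1_{\rm loc}$ limit of the partitions $(\Om-p)/r$ along a sequence $r\to0$. We now apply Federer's dimension reduction to blow-ups.

\begin{lemma}\label{triple}
If $p$ is a triple point, then $\Theta(p)\ge s$. If $\Theta(p)=s$, then every blow-up at $p$ consists of three wedges with a common edge through the origin.
\end{lemma}

\begin{proof}
Since $\Theta(p)$ is finite, the rescaled partitions have locally bounded energy, and blow-ups exist. Let $E=(E_0,E_1,E_2)$ be one of them, and let $\mu_E=\sum a_i|D\cX_{E_i}|$.

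The rescalings satisfy \eqref{Lambda} with constants $\Lambda r\to0$. Let $E'$ be a compact perturbation of $E$. For almost every sufficiently large $\rho$, the traces of the rescalings on $\pa B_\rho$ converge in $L^1$ along a subsequence. We compare each rescaling with the partition that equals $E'$ inside $B_\rho$ and the rescaling outside, as in \cite[Theorem 21.14]{Ma}. Together with lower semicontinuity, this shows that $E$ minimizes the energy under compact perturbations, with no volume constraint. Taking $E'=E$ shows that the energies in $B_\rho$ converge for almost every $\rho$. Hence $\mu_E(B_\rho)=\pi\Theta(p)\rho^2$ for all $\rho$.

The varifold $\mu_E$ is stationary, so for every $x\in\RR^3$ and $0<\rho<R$,
\begin{equation}\label{mono}
\frac{\mu_E(B_R(x))}{R^2}-\frac{\mu_E(B_\rho(x))}{\rho^2}=\int_{B_R(x)\setminus B_\rho(x)}\frac{((y-x)\cdot n)^2}{|y-x|^4}\,d\mu_E(y).
\end{equation}
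With $x=0$ this gives $y\cdot D\cX_{E_i}=0$, so each $E_i$ is a cone. By Lemma \ref{density}, all three cones have positive measure.

We claim that $E$ has a triple point $x\ne0$. Otherwise, at most two phases are present near each point of $\RR^3\setminus\{0\}$. There the interface minimizes the ordinary perimeter, so it is a smooth minimal surface \cite[Theorem 28.1]{Ma}. The union of the interfaces is then a smooth embedded minimal cone, whose link is a union of disjoint great circles. Since any two great circles meet, the cone is a single plane. This leaves room for only two phases, a contradiction.

By \eqref{mono}, the ratio $\mu_E(B_\rho(x))/(\pi\rho^2)$ is nondecreasing, and it tends to $\Theta(p)$ as $\rho\to\infty$. So the density $\Theta'$ of $\mu_E$ at $x$ is at most $\Theta(p)$. Let $\widetilde E$ be a blow-up of $E$ at $x$. The proof of Lemma \ref{density} applies to $E$, so $\widetilde E$ is again a conical partition with three phases of positive measure. The identity $y\cdot D\cX_{E_i}=0$ becomes $x\cdot D\cX_{\widetilde E_i}=0$ in the limit. Thus $\widetilde E_i=S_i\times\RR x$, where $S_i$ is a planar cone that is neither null nor the whole plane. The boundary of $S_i$ contains at least two rays, so $P(\widetilde E_i,B_1)\ge\pi$. Hence
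\[
\Theta(p)\ge\Theta'=\frac1\pi\sum_ia_iP(\widetilde E_i,B_1)\ge s.
\]

If $\Theta(p)=s$, the ratio above is constant, and \eqref{mono} shows that $E$ is also a cone with vertex $x$. It is then invariant in the direction of $x$, so $E=\widetilde E$. Moreover, each $S_i$ is bounded by exactly two rays, so it is a sector.
\end{proof}

\section{A Li--Yau type inequality outside convex sets}\label{secLY}

Given $p\in M$, we choose coordinates in which the point of $C$ nearest to $p$ is the origin and $p=(0,0,d)$ with $d>0$. Then $0\in C\subset\{x_3\le0\}$. Put
\[
Y_1(x)=\frac{x-p}{|x-p|^2},\qquad Y_2(x)=\frac{x+p}{|x+p|^2}.
\]
For $\mu$-almost every $x$ we define
\[
Z(x)=\begin{cases}\big((Y_1-Y_2)\cdot n\big)^2&\text{if }x_3>0,\\[1mm]
4d^2(d^2+|x|^2)^{-2}&\text{if }x_3\le0.\end{cases}
\]

\begin{proposition}\label{LY}
Let $\mu$ be a finite $2$-rectifiable measure in $M$, and let $h\ge0$ be a bounded Borel function. Suppose that \eqref{firstvar} holds for all admissible fields. Then, for every $p\in M$,
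\[
2\pi\Theta(p)+\int Z\,d\mu\le\int h^2\,d\mu .
\]
\end{proposition}

\begin{proof}
On the plane $\Pi=\{x_3=0\}$ we have $Y_1+Y_2=2x/(d^2+|x|^2)$. We use this formula to continue the field radially below $\Pi$:
\[
Y(x)=\begin{cases}Y_1(x)+Y_2(x)&\text{if }x_3>0,\\[1mm]
\dfrac{2x}{d^2+|x|^2}&\text{if }x_3\le0.\end{cases}
\]
We claim that
\begin{equation}\label{divY}
\dv_\Ga Y=(Y\cdot n)^2+Z\qquad\mu\text{-almost everywhere}.
\end{equation}
In $\{x_3>0\}$ we have $\dv_\Ga Y_l=2(Y_l\cdot n)^2$ for $l=1,2$, and \eqref{divY} follows from the parallelogram identity. In $\{x_3<0\}$,
\[
\dv_\Ga Y=\frac4{d^2+|x|^2}-\frac{4(|x|^2-(x\cdot n)^2)}{(d^2+|x|^2)^2}=\frac{4(x\cdot n)^2+4d^2}{(d^2+|x|^2)^2}.
\]
The same computation holds at $\mu$-almost every point of $\Pi$, because the approximate tangent plane there is $\Pi$. This proves \eqref{divY}.

For $0<\rho<d$, let $X$ be obtained from $Y$ by replacing $Y_1$ with $(x-p)/\rho^2$ in $B_\rho(p)$. This field is bounded and Lipschitz. If $x\in C$ and $0\le t\le d^2/2$, then $x-tX(x)$ lies on the segment from $0$ to $x$, which is contained in $C$. So $X$ is admissible. In $B_\rho(p)$ we have $\dv_\Ga X\ge2/\rho^2$ and $|X|\le1/\rho+1/d$. Therefore \eqref{firstvar} and \eqref{divY} yield
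\begin{multline*}
\frac{2\mu(B_\rho(p))}{\rho^2}+\int_{M\setminus B_\rho(p)}Z\,d\mu\\
\le\int_{M\setminus B_\rho(p)}\big(2h|Y\cdot n|-(Y\cdot n)^2\big)\,d\mu+2\|h\|_\infty\Big(\frac1\rho+\frac1d\Big)\mu(B_\rho(p)).
\end{multline*}
The integrand on the right is at most $h^2$. Since $\mu(B_\rho(p))=O(\rho^2)$, the last term vanishes as $\rho\to0$, and the result follows.
\end{proof}

\section{Proof of the main result}\label{secproof}

\subsection{The inequality}

Let $\tau$ be the infimum of $\cF_a(\Om)/J(a,V(\Om))$ over all $C$, $a$ and $\Om$. Suppose, by contradiction, that $\tau<1$.

The ratio does not change if we multiply $a$ by a constant or dilate $C$ and $\Om$ together. So we may normalize $\max a_i=1$ and $V_1+V_2=1$. By Lemma \ref{compact}, the normalized parameters $(a,V)$ for which the ratio can be at most $(1+\tau)/2$ lie in a compact set $Q\subset(0,\infty)^5$. Fix a compact neighbourhood $Q'$ of $Q$ in $(0,\infty)^5$.

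For small $\delta>0$ we can choose $C$ and a pair $(a^*,\Om^*)$, with parameters in $Q$, such that $\cG(a^*,\Om^*)\le\delta^2$. Keep $C$ fixed and consider all pairs $(a,\Om)$ with $(a,V(\Om))\in Q'$, where we allow infinite perimeter and then set $\cG=+\infty$. These pairs form a complete metric space for the distance $D$. On this space $\cG$ is lower semicontinuous by \eqref{energy}, and nonnegative by the definition of $\tau$.

Ekeland's variational principle \cite{Ek} gives a pair $(a,\Om)$, at distance at most $\delta$ from $(a^*,\Om^*)$, such that
\[
\cG(a,\Om)\le\delta^2,\qquad \cG(a,\Om)\le\cG(a',\Om')+\delta D\big((a,\Om),(a',\Om')\big)
\]
for all $(a',\Om')$ in the space. For small $\delta$ the parameters of $(a,\Om)$ lie in the interior of $Q'$, so $(a,\Om)$ is a $(\tau,\delta)$-minimizer. Also, $\cF_a(\Om)\le\tau J+\delta^2<J$, because $J$ has a positive lower bound on $Q'$.

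By Lemma \ref{notriple} there is a triple point $p$. Lemma \ref{triple}, Proposition \ref{LY}, \eqref{areas} and \eqref{willmore} give
\[
2\pi s\le2\pi\Theta(p)\le\int h^2\,d\mu\le\sum_{i<j}w_{ij}\Big(\tau|\kappa_{ij}|+\frac\delta{w_{ij}}\Big)^2(\tau\alpha_{ij}+2\delta)\le2\pi s\,\tau^3+c\,\delta,
\]
where $c$ depends only on $Q'$. Since $s$ has a positive lower bound on $Q'$ and $\tau<1$, this is false for small $\delta$. Hence \eqref{mainineq} holds.

\subsection{The equality case}

A standard half bubble with its base in a flat face of $C$ has energy $J$ by definition. Conversely, suppose that $\cF_a(\Om)=J(a,V)$. By \eqref{mainineq}, the pair $(a,\Om)$ is a $(1,0)$-minimizer. Lemma \ref{first} gives $\cH^2(\Ga_{ij})=\alpha_{ij}$ and $h=|\kappa_{ij}|$ on $\Ga_{ij}$. Hence $\int h^2\,d\mu=2\pi s$ by \eqref{willmore}. Lemma \ref{notriple} provides a triple point $p$. Lemma \ref{triple} and Proposition \ref{LY} then force
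\[
\Theta(p)=s\qquad\text{and}\qquad Z=0\quad\mu\text{-almost everywhere}.
\]

We use the coordinates of section \ref{secLY}. Since $Z>0$ on $\{x_3\le0\}$, this half-space carries no interface. So each connected component of $M\cap\{x_3<0\}$ lies in a single phase. Such a component contains the ray $\{tx:t\ge1\}$ through each of its points, because $C$ is convex and $0\in C$. As $\Om_1$ and $\Om_2$ are bounded, the phase must be $\Om_0$. Thus $\Om_1\cup\Om_2\subset H=\{x_3>0\}$.

In $H$ we have $(Y_1-Y_2)\cdot D\cX_{\Om_i}=0$. Consider the M\"obius map
\[
\Phi(x)=\frac{x+p}{|x+p|^2}-\frac p{2d^2},\qquad\text{for which}\qquad|\Phi(x)|=\frac{|x-p|}{2d\,|x+p|}.
\]
It sends $p$ to $0$ and $H$ onto the ball $B_{1/(2d)}$. Since $\Phi$ is conformal and $Y_1-Y_2=\nabla\log|\Phi|$, it carries $Y_1-Y_2$ to a radial field. Therefore each $\Phi(\Om_i\cap H)$ is the intersection of this ball with a cone $E_i$. Up to an orthogonal transformation, $(E_0,E_1,E_2)$ is the blow-up of $\Om$ at $p$. By Lemma \ref{triple}, it consists of three wedges with a common edge through the origin.

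Under $\Phi$, the reflection in $\Pi$ corresponds to the inversion in $\pa B_{1/(2d)}$, which preserves every cone. Hence, for $i=1,2$, the set $\Phi^{-1}(E_i)$ is the union of $\Om_i$ and its mirror image, and in particular it is bounded. It follows that the preimage of the edge is a circle through $p$ and $-p$, and that the preimages of the three faces are bounded caps spanning this circle. The plane $\Pi$ bisects the chord from $p$ to $-p$ at a right angle, so it contains the axis of the circle.

Thus $\Om$ is one of the configurations of three half caps considered in section \ref{secmodel}. Its energy is $J=\min\cE$, so it is the standard half bubble by Lemma \ref{model}. Finally, if a point of its base were outside $C$, then $\Pi\cap M$ would contain a piece of interface of positive area. This has been excluded, so the base is contained in the face $C\cap\Pi$. The proof of Theorem \ref{main} is complete.\qed

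\begin{small}
\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{CMV} A. Ca\~nete, M. Miranda Jr., D. Vittone, Some isoperimetric problems in planes with density, \emph{J. Geom. Anal.} 20 (2010).

\bibitem{CHS} L. Cavallina, A. Henrot, S. Sakaguchi, The double queen Dido's problem, arXiv:2003.02466.

\bibitem{CGR} J. Choe, M. Ghomi, M. Ritor\'e, The relative isoperimetric inequality outside convex domains in $\RR^n$, \emph{Calc. Var. Partial Differential Equations} 29 (2007).

\bibitem{CR} J. Choe, M. Ritor\'e, The relative isoperimetric inequality in Cartan--Hadamard 3-manifolds, \emph{J. Reine Angew. Math.} 605 (2007).

\bibitem{Ek} I. Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974).

\bibitem{FJMP} N. Fusco, V. Julin, M. Morini, A. Pratelli, The isoperimetric inequality for the capillary energy outside convex sets, arXiv:2509.10200.

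\bibitem{FM} N. Fusco, M. Morini, Total positive curvature and the equality case in the relative isoperimetric inequality outside convex domains, \emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{GJ} M. Gr\"uter, J. Jost, Allard type regularity results for varifolds with free boundaries, \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1986).

\bibitem{HMRR} M. Hutchings, F. Morgan, M. Ritor\'e, A. Ros, Proof of the double bubble conjecture, \emph{Ann. of Math.} 155 (2002).

\bibitem{Kl} B. Kleiner, An isoperimetric comparison theorem, \emph{Invent. Math.} 108 (1992).

\bibitem{La} G. R. Lawlor, Double bubbles for immiscible fluids in $\RR^n$, \emph{J. Geom. Anal.} 24 (2014).

\bibitem{Le} G. P. Leonardi, Infiltrations in immiscible fluids systems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 131 (2001).

\bibitem{LY} P. Li, S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, \emph{Invent. Math.} 69 (1982).

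\bibitem{LWW} L. Liu, G. Wang, L. Weng, The relative isoperimetric inequality for minimal submanifolds with free boundary in the Euclidean space, \emph{J. Funct. Anal.} 285 (2023).

\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MN} E. Milman, J. Neeman, The structure of isoperimetric bubbles on $\RR^n$ and $\mathbb S^n$, arXiv:2205.09102.

\bibitem{Re} B. W. Reichardt, Proof of the double bubble conjecture in $\RR^n$, \emph{J. Geom. Anal.} 18 (2008).

\bibitem{RS} F. Rupp, C. Scharrer, Global regularity of integral 2-varifolds with square integrable mean curvature, preprint, 2024.

\bibitem{Si1} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.

\bibitem{Si2} L. Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993).

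\bibitem{Vo} A. Volkmann, A monotonicity formula for free boundary surfaces with respect to the unit ball, \emph{Comm. Anal. Geom.} 24 (2016).

\bibitem{Wa} Z. Wang, Noncritical multi-bubbles and hyperbolic double bubbles, arXiv:2611.00252.

\bibitem{Wh} B. White, Existence of least-energy configurations of immiscible fluids, \emph{J. Geom. Anal.} 6 (1996).

\bibitem{Aniso} \emph{The isoperimetric inequality for anisotropic capillarity outside convex sets}, preprint, arXiv:2612.14760.

\bibitem{Sull} \emph{Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue}, preprint, arXiv:2612.10723.

\end{thebibliography}
\end{small}
\end{document}
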